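\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{restated}{Restatement of Theorem \ref{thm:haar}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\setenumerate[1]{label=(\roman*),leftmargin=*}

\newcommand{\V}{\mathscr{V}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lS}{\mathbb{S}}
\newcommand{\lT}{\mathbb{T}}
\newcommand{\lZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
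\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title[Absolute colimits for compact Lie groups]{Absolute colimits and the orbit-counting theorem for compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a stable symmetric monoidal homotopy theory, containing finite spectra faithfully, in which homotopy orbits are an absolute colimit for every compact Lie group. Equivalently, the Tate construction vanishes for all such groups. In this theory the homotopy quotient of a dualizable object by a compact Lie group is dualizable, and its traces obey a linearity formula extending the orbit-counting theorem. In particular, $\mathbb{CP}^\infty$ is dualizable and every $BG$ has an Euler characteristic. No rational, complex oriented or telescopic theory has this Tate vanishing property. The construction rests on an existence and uniqueness theorem for a stable analogue of Haar measure, which we deduce from the Segal conjecture.
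\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For which groups $G$ is there a homotopy theory in which the ``size'' of a quotient by $G$ is always defined, and can be computed from the action? The following cases are known.
\begin{enumerate}
\item If a finite group $G$ acts on a finite set $U$, the orbit-counting theorem says that
\[ \#(U/G)=\frac1{\#G}\sum_{g\in G}\#(U^g). \]
\item The analogous formula computes traces on the homotopy orbits of a dualizable object, in any stable monoidal homotopy theory where $\#G$ is invertible~\cite{PS}.
\item In $K(n)$-local and $T(n)$-local spectra, homotopy orbits by a finite group preserve dualizability even when $\#G$ is not invertible~\cite{GS,HS,Kuhn}. So do colimits over any $\pi$-finite space~\cite{HL,CSY}.
\item In the same theories, one can allow infinite discrete groups with a finite classifying space for proper actions~\cite{HP}.
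\end{enumerate}
The common mechanism was isolated by Ponto and Shulman~\cite{PS}. In each case the colimit is \emph{absolute}. Every absolute colimit preserves dualizability, and comes with a \emph{linearity formula} for traces.

Ponto and Shulman also raised the question of how large the class of absolute colimits can be. Finite homotopy colimits are absolute in every stable theory. On the other hand, they observed that countable coproducts cannot be absolute in a nonzero stable theory, because of the Eilenberg swindle.

Compact Lie groups lie between these two cases, and the circle $\lT$ appears at first to be on the wrong side. The homotopy quotient of a point is $\mathbb{CP}^\infty$, whose Euler characteristic would be $1+1+1+\cdots$. Moreover, if $\lT$-orbits are absolute in some theory, then complex cobordism vanishes in it (Proposition~\ref{prop:lie}). This excludes all derived categories of nonzero rings, and all the chromatic examples above. We know of no earlier example of a nonzero stable theory in which $\lT$-orbits are absolute.

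Our main theorem is that such a theory exists. It handles all compact Lie groups at once, and no map between finite spectra is lost in passing to it. By a \textbf{stable homotopy theory} we mean a stable, presentably symmetric monoidal $\infty$-category. We write $\one$ for its unit object and $\lS_p$ for the $p$-complete sphere spectrum.

\begin{thm}\label{thm:main}
There is a stable homotopy theory $\V$ with the following properties.
\begin{enumerate}
\item For every compact Lie group $G$, colimits over $BG$ are absolute in $\V$. Equivalently, the norm map
\[ (S^{\mathfrak g}\otimes U)_{hG}\longrightarrow U^{hG} \]
is an equivalence for every object $U$ of $\V$ with a $G$-action.\label{it:main1}
\item For every prime $p$ there is a colimit-preserving functor $\Psi_p\colon\V\to\Sp\op$ with $\Psi_p(\one)=\lS_p$.\label{it:main2}
\item The unit functor $\Sp\to\V$ is faithful on the homotopy category of finite spectra.\label{it:main3}
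\end{enumerate}
\end{thm}

Here $S^{\mathfrak g}$ is the sphere of the adjoint representation. Thus every $BG$ satisfies Poincar\'e duality in $\V$, with formal dimension $-\dim G$.

The functor $\Psi_p$ induces a ring homomorphism
\[ \omega_p\colon\pi_0\End(\one)\longrightarrow\lZ_p, \]
so traces in $\V$ have numerical values. Write $\Lambda A$ for the free loop space of $A$, and $\one[A]$ for the image of $A$ in $\V$. The orbit-counting theorem now takes the following form.

\begin{thm}\label{thm:count}
The following hold in $\V$.
\begin{enumerate}
\item For each compact Lie group $G$ there is a map $\phi_G\colon\one\to\one[\Lambda BG]$ with the following property. If $G$ acts on a dualizable object $U$, then $U_{hG}$ is dualizable, and for any equivariant $f\colon U\to U$ we have
\[ \tr(f_{hG})=\chi_f\circ\phi_G, \]
where $\chi_f\colon\one[\Lambda BG]\to\one$ is the character of $f$.\label{it:count1}
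\item If $w$ is an endomorphism of a torus $T$, the trace of $Bw$ on $\one[BT]$ satisfies\label{it:count2}
\[ \omega_p\tr(Bw)=\begin{cases}\det(1-w)^{-1}&p\nmid\det(1-w),\\ 0&p\mid\det(1-w).\end{cases} \]
\item If $G$ is connected, with Weyl group $W$ of order prime to $p$, then\label{it:count3}
\[ \omega_p\,\chi(BG)=\frac1{\#W}\sum_{\substack{w\in W\\ \det(1-w)\ne0}}\frac1{\det(1-w)}. \]
\end{enumerate}
\end{thm}

Some special cases may help to give the flavor.
\begin{itemize}
\item The degree $k$ self-map of $\mathbb{CP}^\infty$ has Lefschetz number $1/(1-k)$ at each prime not dividing $1-k$. This is the usual value of the series $1+k+k^2+\cdots$ suggested by homology.
\item The Euler characteristic of $\mathbb{HP}^\infty$ is $1/4$ at every odd prime. More generally, that of $BSU(n)$ is $1/n^2$ at every prime $p>n$.
\item The Borel construction of every finite $G$-CW complex is dualizable, and so has an Euler characteristic.
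\end{itemize}

The closest earlier result is due to Yuan~\cite{Yuan}, who used the Segal conjecture to lift $\lS_p$ to a higher semiadditive category; see also Subramanian~\cite{Sub}. This gives the analogue of Theorem~\ref{thm:main} for finite groups, and we owe to it the idea that the Segal conjecture can be a source of absolute colimits. Yuan obtains the necessary coherence from the category of finite sets, by taking orbits and passing to $K$-theory. For groups of positive dimension the transfers shift degrees, and we have no such category to use.

Instead, we obtain coherence from uniqueness. To make $B\lT$ absolute is to provide a way of integrating over it. We look for an integral
\[ \Sigma^{-1}\lS_p[Y]^{B\lT}\longrightarrow\lS_p[Y] \]
that is natural in the space $Y$, invariant under translations of $B\lT$, and suitably normalized. We show that the space of such integrals is contractible, and likewise for each power of $B\lT$ (Theorem~\ref{thm:haar}). Fubini's theorem and all of its higher coherences then follow formally, much as Fubini's theorem for compact groups follows from the uniqueness of Haar measure.

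The paper has two parts. In \S\ref{sec:abs} we recall absolute colimits over spaces, and in \S\ref{sec:lie} we reduce Theorem~\ref{thm:main}\ref{it:main1} to splitting the circle transfer. In \S\ref{sec:constr} we state the theorem on Haar measure and use it to prove Theorem~\ref{thm:main}. Theorem~\ref{thm:count} is proved in \S\ref{sec:count}. The proof of the theorem on Haar measure is postponed to Part~\ref{part:haar}, which consists of a vanishing lemma in \S\ref{sec:vanish} and its combination with the Segal conjecture in \S\ref{sec:segal}.

\part{Linearity for compact Lie groups}

In this part we construct $\V$ and calculate traces in it, assuming one result about ordinary spectra. Since $BG$ is an $\infty$-groupoid, we work with $\infty$-categories~\cite{HA} rather than derivators.

\section{Absolute colimits over spaces}\label{sec:abs}

In this section and the next, $\V$ is any stable homotopy theory. It is tensored over spectra, and $\one[A]=\lS[A]\otimes\one$, where $\lS[A]=\Sigma^\infty_+A$. A map of spaces $f\colon A\to A'$ induces adjoint functors $f_!\dashv f^*\dashv f_*$ between $\V^A$ and $\V^{A'}$. We write $\pi$ for any map to a point.

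\begin{defn}
A weight $\Phi\in\V^A$ is \textbf{absolute} if the $\V$-valued hom functor $\Hom(\Phi,-)\colon\V^A\to\V$ preserves colimits and tensors with objects of $\V$. The space $A$ is \textbf{absolute} if the constant weight $\pi^*\one$ is absolute; in this case the hom functor is $\pi_*$.
\end{defn}

This says that $\Phi$ is right dualizable as a profunctor, as in~\cite{PS}. Absolute spaces are called \emph{adjointable} in~\cite{CCRY} and \emph{twisted ambidextrous} in~\cite{Cno}. The facts in this section are standard; see these papers and~\cite{HP}.

\begin{prop}[{\cite{PS}, \cite[Theorem B]{CCRY}}]\label{prop:lin}
Let $A$ be absolute. There is a map $\phi_A\colon\one\to\one[\Lambda A]$ such that for any diagram $U\in\V^A$ of dualizable objects and any $f\colon U\to U$, the colimit $\pi_!U$ is dualizable and $\tr(\pi_!f)=\chi_f\circ\phi_A$.
\end{prop}

The map $\phi_A$ is the \textbf{coefficient vector} of $A$. Up to a convention on the direction of loops, the character $\chi_f$ sends a loop $\gamma$ to $\tr(f\circ U_\gamma)$.

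\begin{lem}\label{lem:closure}\
\begin{enumerate}
\item Finite colimits of absolute spaces are absolute. In particular, so are finite complexes.
\item If $A'$ and the fibers of $f\colon A\to A'$ are absolute, then so is $A$.\label{it:ext}
\item Let $A$ be connected, and let $f_j\colon A_j\to A$ be finitely many maps from absolute spaces. If their fibers are finite complexes whose Euler characteristics have greatest common divisor $1$, then $A$ is absolute.\label{it:transfer}
\end{enumerate}
\end{lem}
\begin{proof}
Absolute weights are closed under retracts and, by stability, under finite colimits. They are preserved by $f_!$, since $\Hom(f_!\Phi,U)=\Hom(\Phi,f^*U)$. If $A$ is the colimit of spaces $A_j$, then its constant weight is the colimit of the weights $f_{j!}\pi^*\one$. This proves the first statement. The second holds because $f_*$ is computed fiberwise.

For the third, the fiberwise Becker--Gottlieb transfer gives maps $\pi^*\one\to f_{j!}\pi^*\one\to\pi^*\one$. At a point of $A$, the composite is multiplication by the Euler characteristic of the fiber. An integer combination of these composites is therefore an equivalence, so $\pi^*\one$ is a retract of $\bigoplus_jf_{j!}\pi^*\one$.
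\end{proof}

Now let $G$ be a compact Lie group and $x$ a point of $BG$. Atiyah duality for the manifold $G$ gives $x_!E\simeq x_*(S^{\mathfrak g}\otimes E)$, naturally in $E\in\V$ and compatibly with tensors. In particular the spectrum $D_x=\pi_*x_!\lS=\lS[G]^{hG}$ is a sphere. As $x$ varies it is the adjoint sphere $S^{\mathfrak g}$~\cite{Klein}. For $U\in\V^{BG}$, the composites
\[ D_x\otimes U_x\longrightarrow\pi_*x_!U_x\longrightarrow\pi_*U \]
assemble to the \textbf{norm} $\pi_!(D\otimes U)\to\pi_*U$, whose cofiber is the \textbf{Tate construction} $U^{tG}$ (compare \cite[\S I.4]{NS}). The norm is natural with respect to self-equivalences of the space $BG$.

\begin{lem}\label{lem:norm}
The following are equivalent: $BG$ is absolute; the functor $\pi_*$ preserves colimits; the norm is always an equivalence.
\end{lem}
\begin{proof}
The objects $U=x_!E$ generate $\V^{BG}$ under colimits. For these objects $\pi_*U\simeq S^{\mathfrak g}\otimes E$, and both the norm and the map $\pi_*U\otimes E'\to\pi_*(U\otimes E')$ are equivalences. If $\pi_*$ preserves colimits, both maps are therefore equivalences for all $U$. Each of the other two conditions clearly implies that $\pi_*$ preserves colimits.
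\end{proof}

\section{Reduction to the circle transfer}\label{sec:lie}

Write $B=B\lT$ and $B^2\lT=K(\lZ,3)$, regarded as topological abelian groups. For $b\in B^2\lT$, let $B_b$ be the space of paths from $0$ to $b$. Thus $B_0=B$, and the family $B_b$ encodes the action of $B$ on itself by translation. Put
\[ X_b=\Sigma\lS[B_b],\qquad X=X_0. \]

The space of pairs $(b,x)$ with $x\in B_b$ is contractible, so the spheres $D_x$ for all the spaces $B_b$ are coherently identified with $S^1$. Hence the norm of a constant diagram is a map
\[ \nu_b\colon X_b\otimes E\longrightarrow E^{B_b}, \]
natural in both $E$ and $b$. As a function of $b$, its source is the left Kan extension of $\Sigma E$ from the base point of $B^2\lT$. So $\nu$ is determined by its restriction $\Sigma E\to E^B$. This restriction is induced by a map of spectra
\[ t\colon X\longrightarrow\lS, \]
the \textbf{circle transfer}. Viewed in $\pi_1\lS^{B}$, it is the image of the generator of $\pi_1\lS[\lT]^{h\lT}$. By translation invariance, the pairing $e\colon X\otimes\lS[B]\to\lS$ adjoint to $\nu_0$ is the composite of $t$ with the difference map $(x,y)\mapsto y-x$.

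The next proposition is the analogue for the circle of a familiar criterion for finite groups, used for instance in~\cite{CM}.

\begin{prop}\label{prop:crit}
The space $B$ is absolute if and only if $t\colon X\otimes\one\to\one$ has a section. In this case, let $[B]\colon\one\to\Sigma\one[B]$ be the preimage of $1\in\pi_0\one^B$ under $\nu_0$. Then $\one[B]$ has dual $\Sigma\one[B]$, with evaluation $e$, and with coevaluation the composite of $[B]$ and the diagonal.
\end{prop}
\begin{proof}
Let $\bar t$ be the composite of $\nu_0\colon X\otimes\one\to\one^B$ with evaluation at $0\in B$. It differs from $t$ by the inversion of $B$, so $t$ has a section if and only if $\bar t$ does. If $B$ is absolute, then $[B]$ is a section of $\bar t$.

Conversely, let $c$ be a section of $\bar t$. Tensoring with $c$ gives a transformation $\eta\colon\id\to\Sigma\pi_!\pi^*$. Let $\tau\colon\Sigma\pi^*\pi_!\to\id$ be adjoint to the norm. The composite
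\[ u\colon\pi^*\xrightarrow{\ \pi^*\eta\ }\Sigma\pi^*\pi_!\pi^*\xrightarrow{\ \tau\ }\pi^* \]
is multiplication by $\nu_0(c)\in\pi_0\one^B$. It is the identity at the base point, hence an equivalence. Define
\[ \kappa\colon\pi_*U\xrightarrow{\ \eta\ }\Sigma\pi_!\pi^*\pi_*U\longrightarrow\Sigma\pi_!U \]
using the counit. By naturality of $\tau$, the composite of $\kappa$ with the norm is the mate of $u$, and so is an automorphism of $\pi_*$. Thus $\pi_*$ is a retract of $\Sigma\pi_!$. It therefore preserves colimits, and Lemma~\ref{lem:norm} applies.

If we take $c=[B]$, then $u$ is the identity and $\kappa$ is inverse to the norm. The object $\one[B]$ is dualizable by Proposition~\ref{prop:lin}, and $\kappa\colon\one^B\to\Sigma\one[B]$ is the slant product with the diagonal of $[B]$. This gives the last statement.
\end{proof}

\begin{prop}\label{prop:lie}
If $B$ is absolute, then so is $BG$ for every compact Lie group $G$. Moreover, in this case $MU\otimes\one=0$.
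\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:closure}\ref{it:ext} repeatedly. First, $B\lT^n$ is absolute. So is $BC_p$, since $BC_p\to B$ has fiber $S^1$. Hence so is $BP$ for any finite $p$-group $P$, and so is $B(\lT^n\rtimes P)$ for a Sylow subgroup $P$ of $\Sigma_n$.

The manifold $U(n)/(\lT^n\rtimes P)$ has Euler characteristic $n!/\#P$. Letting $p$ vary, Lemma~\ref{lem:closure}\ref{it:transfer} shows that $BU(n)$ is absolute. Finally, any $G$ embeds in some $U(n)$, and the fiber of $BG\to BU(n)$ is a closed manifold.

For the last claim, $MU\otimes t$ is null because $MU^{-1}(\mathbb{CP}^\infty)=0$. Since $t$ has a section in $\V$, the identity of $MU\otimes\one$ is null.
\end{proof}

\begin{rmk}
By Lemma~\ref{lem:closure}, the same conclusion holds for any Lie group $H$, possibly discrete, that acts with compact stabilizers on a contractible $H$-CW complex with finitely many cell orbits. Indeed, $BH$ is then a finite colimit of classifying spaces of compact Lie groups.
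\end{rmk}

\section{Haar measure and the construction of \texorpdfstring{$\V$}{V}}\label{sec:constr}

Proposition~\ref{prop:crit} tells us what to do: adjoin a section of $t$. Let $\FB$ and $\FI$ be the categories of finite sets with bijections and with injections, both symmetric monoidal under disjoint union. Write $\cP$ for presheaves of spaces, with Day convolution.

Since $\FB$ is free on one object, there is a colimit-preserving symmetric monoidal functor $\cP(\FB)\to\Sp$ sending $\{1\}$ to $X$. Form the pushout of presentably symmetric monoidal $\infty$-categories
\[ \V_0=\Sp\otimes_{\cP(\FB)}\cP(\FI). \]
This is a stable homotopy theory, and the injection $\emptyset\to\{1\}$ gives a map $c\colon\one\to X\otimes\one$ in it. Let $z=tc$.

\begin{defn}
From now on, $\V$ is the smashing localization $\V_0[z^{-1}]$. It consists of the objects of $\V_0$ on which $z$ acts invertibly, and its unit is the telescope $\one[z^{-1}]$.
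\end{defn}

In $\V$ the map $cz^{-1}$ is a section of $t$. So Theorem~\ref{thm:main}\ref{it:main1} follows from Lemma~\ref{lem:norm} and Propositions~\ref{prop:crit} and~\ref{prop:lie}. The real difficulty is to show that $\V$ is not zero.

Fix a prime $p$. Let $\Y$ be the $\infty$-category of finite disjoint unions of spaces $BA$, where $A$ is a compact abelian Lie group, and all maps between them. Let $\F=\Fun(\Y,\Sp)$, and define $N\in\F$ by
\[ N(Y)=\lS[Y]^\wedge_p. \]
For $F\in\F$ and a spectrum $U$, we write $F^U$ for the pointwise mapping spectrum. Mapping spectra in $\F$ are denoted $\map$.

We call a map $N^X\to N$ an \textbf{invariant integral} if it extends to a family of maps $N^{X_b}\to N$ indexed by $b\in B^2\lT$. Let $C\subset\lT$ be the subgroup of order $p$, and let $q\colon B\to B'=B(\lT/C)$ be the quotient map.

\begin{thm}[Existence and uniqueness of Haar measure]\label{thm:haar}\
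\begin{enumerate}
\item For each $n\ge0$, the map
\[ \lim_{b\in(B^2\lT)^n}\map\big(N^{X_{b_1}\otimes\cdots\otimes X_{b_n}},N\big)\longrightarrow\map(N,N), \]
given by evaluating at $b=0$ and precomposing with the map $N\to N^{X^{\otimes n}}$ induced by $t^{\otimes n}$, is an equivalence.\label{it:haar1}
\item The composite of $q^*\colon N^{\Sigma\lS[B']}\to N^X$ with any invariant integral is null.\label{it:haar2}
\end{enumerate}
\end{thm}

The proof is given in \S\ref{sec:segal}. We now use the first statement to produce a functor out of $\V$.

\begin{prop}\label{prop:psi}
There is a colimit-preserving functor $\Psi\colon\V\to\F\op$ with $\Psi(\one)=N$.
\end{prop}
\begin{proof}
We proceed in four steps. Throughout, we identify groupoids with their opposites.

\emph{Step 1: the endomorphism algebra.}
Let $\mathscr U\subset\Sp$ be the essentially small symmetric monoidal subcategory of spectra with countably many cells. Then $\mathscr U\op$ acts by cotensors on the full subcategory $\mathscr M\subset\F$ of the objects $N^U$ with $U\in\mathscr U$. Hence $\cP(\mathscr U\op)$ acts on $\cP(\mathscr M)$. By~\cite[\S4.7.1]{HA}, the object $N$ has an endomorphism algebra $E\in\cP(\mathscr U\op)$, whose underlying functor is
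\[ E(U)=\Map(N^U,N). \]

Restrict $E$ along the symmetric monoidal functors $\FB\to\mathscr U$ generated by $X$ and by $\lS$. This gives associative algebras $E_X$ and $E_{\lS}$ in $\cP(\FB)$, and $t$ induces an algebra map $E_X\to E_{\lS}$. The algebra $E_X$ acts on $N$, where a finite set $I$ acts on $\mathscr M$ by cotensoring with $X^{\otimes I}$.

Let $\Com$ be the terminal algebra in $\cP(\FB)$. Since $E_{\lS}$ is constant at the monoid $\Map(N,N)$, the identity of $N$ gives an algebra map $\Com\to E_{\lS}$.

\emph{Step 2: lifting this map to $E_X$.}
Let $\FB'$ be the free symmetric monoidal $\infty$-groupoid on $B^2\lT$. Its objects are finite sets whose elements are labeled by points of $B^2\lT$. Let $r\colon\FB'\to\FB$ forget the labels, and let $s\colon\FB\to\FB'$ label every element by $0$. The family $X_b$ generates a symmetric monoidal functor $\FB'\to\mathscr U$. Restricting $E$ along it gives an algebra $E'$ in $\cP(\FB')$ with $s^*E'=E_X$.

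The functor $r^*$ is strong monoidal for Day convolution, because splitting a labeled set in two is the same as splitting its underlying set. Therefore $H=r_*E'$ is an algebra, and the counit gives an algebra map $H=s^*r^*H\to s^*E'=E_X$. Explicitly,
\[ H(I)=\lim_{b\in(B^2\lT)^I}E\Big(\bigotimes_{i\in I}X_{b_i}\Big). \]
By Theorem~\ref{thm:haar}\ref{it:haar1}, the composite $H\to E_X\to E_{\lS}$ is an equivalence. So we obtain an algebra map
\[ \Com\longrightarrow E_{\lS}\simeq H\longrightarrow E_X. \]
Its value on a one-element set is a map $\int\colon N^X\to N$ whose composite with $t^*\colon N\to N^X$ is the identity.

\emph{Step 3: a functor on $\FI$.}
By Step 2, $N$ is a left $\Com$-module in $\cP(\mathscr M)$. Thus $-\otimes_{\Com}N$ is a $\cP(\FB)$-linear functor from right $\Com$-modules to $\cP(\mathscr M)$. It sends the free module on the representable $h_I$ to $N^{X^{\otimes I}}$.

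These free modules are set-valued, and $(h_J\otimes\Com)(I)$ is the set of injections $J\to I$. Hence they span a copy of $\FI\op$, on which $\FB$ acts by disjoint union. (This is the usual description of $\FI$-modules as modules over a twisted commutative algebra~\cite{SS}.) We obtain an $\FB$-linear functor $\FI\op\to\F$ that sends $\emptyset$ to $N$ and the injection $\emptyset\to\{1\}$ to $\int$.

\emph{Step 4: extension to $\V$.}
The $\infty$-category $\F\op$ is cocomplete and stable, and its tensoring over spectra is the cotensoring of $\F$. So the functor of Step 3 extends to a colimit-preserving $\cP(\FB)$-linear functor $\cP(\FI)\to\F\op$, where $\cP(\FB)$ acts on the target through $\Sp$. Extension of scalars gives a colimit-preserving $\Sp$-linear functor $\Psi\colon\V_0\to\F\op$.\footnote{The target is not presentable. This is harmless, since tensor products and small colimits of presentable $\infty$-categories retain their universal properties for all locally small cocomplete targets.}

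We have $\Psi(\one)=N$ and $\Psi(c)=\int$. Hence $\Psi(z)$ is the identity, and $\Psi(\one[z^{-1}])=N$. Since $\V$ is closed under colimits in $\V_0$, the restriction of $\Psi$ to $\V$ is the desired functor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~\ref{it:main1} was proved above. For~\ref{it:main2}, let $\Psi_p$ be $\Psi$ followed by evaluation at the one-point space.

The composite $\Sp\to\V\to\Sp\op$ preserves colimits, so it sends $U$ to the mapping spectrum from $U$ to $\lS_p$. Suppose a map of finite spectra becomes null in $\V$. Then its Spanier--Whitehead dual is null after completion at every prime. The group of maps between two finite spectra is finitely generated, so the map is null. This proves~\ref{it:main3}.
\end{proof}

\section{The orbit-counting theorem}\label{sec:count}

Theorem~\ref{thm:count}\ref{it:count1} is now an instance of Proposition~\ref{prop:lin}. It remains to calculate the traces in the other two parts.

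\begin{proof}[Proof of Theorem~\ref{thm:count}\ref{it:count2}]
Let $T=\lT^n$ and $a=w-1$. Write $t_n=t^{\otimes n}$ and $[BT]=[B]^{\otimes n}$. By Proposition~\ref{prop:crit}, the coevaluation of $\one[BT]$ is the diagonal of $[BT]$, and its evaluation is $t_n$ composed with the difference map. Therefore
\begin{equation}\label{eq:trace}
\tr(Bw)=\pm\; t_n\circ\Sigma^nBa\circ[BT],
\end{equation}
with a sign that depends only on $n$.

Suppose first that $p\mid\det a$. Conjugating $w$ in $GL_n(\lZ)$ does not change the trace, so we may assume that $a$ kills the subgroup $C$ of the first circle factor. Then~\eqref{eq:trace} factors through
\[ \Sigma q\circ[B]\colon\one\longrightarrow\Sigma\one[B']. \]
The norm is natural in $b$, so $[B]$ extends to a family of maps $\one\to X_b\otimes\one$. Thus $\Psi([B])$ is an invariant integral. By Theorem~\ref{thm:haar}\ref{it:haar2}, $\Psi$ kills $\Sigma q\circ[B]$, and so $\omega_p\tr(Bw)=0$.

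Now suppose that $p\nmid\det a$. We claim that
\begin{equation}\label{eq:jac}
\det(a)\cdot a^*t_n=t_n\qquad\text{in }\pi_n\,\lS_p^{BT}.
\end{equation}
The class $t_n$ is the image of a class $\gamma\in\pi_n\lS_p[T]^{hT}$. By Atiyah duality, the forgetful map from this group to $H_n(T;\lZ_p)$ is an isomorphism, taking $\gamma$ to the fundamental class. Let $T_a$ denote $T$ with $T$ acting through $a$. Then $a\colon T\to T_a$ is equivariant, and is a $\lZ_p$-homology equivalence of degree $\det a$. Hence classes in $\pi_n\lS_p[T_a]^{hT}$ are also detected in $H_n(T;\lZ_p)$, and it follows that $a_*\gamma=\det(a)\cdot a^*\gamma$. Collapsing $T_a$ to a point gives~\eqref{eq:jac}.

For a map $\theta\colon\Sigma^n\lS[BT]\to\lS$, the map $\Psi_p(\theta)$ depends only on the class of $\theta$ in $\pi_n\lS_p^{BT}$. So~\eqref{eq:trace} and~\eqref{eq:jac} show that $\det(1-w)\cdot\omega_p\tr(Bw)$ takes the same value for all $w$ with $p\nmid\det(1-w)$. For $w=0$ the map $Bw$ factors through a point, so its trace is $1$ by cyclicity.
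\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}\ref{it:count3}]
Let $T$ be a maximal torus, and put $m=\#W$. After inverting $m$, the spectrum $\lS[BG]$ is the summand of $\lS[BT]$ split off by the idempotent $\frac1m\sum_wBw$, because this is so in homology. Hence in $\V[1/m]$ we have
\[ \chi(BG)=\frac1m\sum_{w\in W}\tr(Bw). \]
Since $\Psi_p(\one[1/m])=\lS_p$, this identity can be evaluated by $\omega_p$. If $\det(1-w)\neq0$, then $1+w+\cdots+w^{m-1}=0$. So $1-w$ divides $m$ as an integer matrix, and $\det(1-w)$ is prime to $p$. Now apply part~\ref{it:count2}.
\end{proof}

For $G=SU(n)$, the elements that contribute are the $(n-1)!$ cycles of length $n$. Each has $\det(1-w)=n$, which gives the value $1/n^2$ stated in the introduction. In general, the sum is Molien's formula for the Poincar\'e series of $BG$, evaluated at $1$ with the singular terms omitted.

\begin{rmk}
In the examples of~\cite{PS}, the coefficient vector is a linear combination of points of $\Lambda A$, so that the linearity formula is a finite sum. This fails for the circle. Since $\Lambda B\lT$ is connected, such a decomposition would give $\chi(U_{h\lT})=\lambda\cdot\chi(U)$ for a fixed scalar $\lambda$. Taking $U=\one[\lT]$ would give $1=0$. So the sum over the group really must be replaced by an integral.
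\end{rmk}

\begin{rmk}
We have not determined $\pi_0\End(\one)$, and we do not claim that the functor in Theorem~\ref{thm:main}\ref{it:main3} is full. Nor do we know whether there is a nonzero stable theory in which all the spaces $K(\lZ,n)$ with $n\geq1$ are absolute.
\end{rmk}

\part{Haar measure}\label{part:haar}

It remains to prove Theorem~\ref{thm:haar}. This part takes place entirely in spaces and spectra, and does not use $\V$.

The idea is as follows. The Segal conjecture shows that the cofiber of the norm on $\lS[Y]$ depends only on the space $\Map(BC,Y)$. By the Yoneda lemma, an invariant natural map out of this cofiber behaves like a translation-invariant point of $BC$. We show first that no such points exist, even stably.

\section{A vanishing lemma}\label{sec:vanish}

Consider the fiber sequence
\[ B\xrightarrow{\ q\ }B'\xrightarrow{\ \partial\ }B^2C\longrightarrow B^2\lT\xrightarrow{\ p\ }B^2\lT. \]
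We use the same letter for a point $b\in B^2C$ and its image in $B^2\lT$. Then $B_b$ is the fiber of $\partial$ over $b$, so there is a natural map $q_b\colon B_b\to B'$, with fibers equivalent to $BC$.

For a space $Z$ over $B'$, put
\[ L_bZ=Z\times_{B'}B_b. \]
The functor $L_b$ has a right adjoint $R_b$. The fiber of $R_bY$ over $y\in B'$ is $\Map(q_b^{-1}(y),Y)$. These adjunctions form a family indexed by $b\in B^2C$. Let $\Y'=\Y_{/B'}$, and for $w\in(B^2\lT)^m$ write $B_w=\prod_jB_{w_j}$.

\begin{lem}\label{lem:adj}\
\begin{enumerate}
\item There is an equivalence over $B'$, natural in $(b,w)\in B^2C\times(B^2\lT)^m$,\label{it:shear}
\[ \coprod_{\varphi\in\{0,\dots,p-1\}^m}B'\times B_{w-\varphi b}\ \simeq\ R_bB_w. \]
Here $\varphi b=(\varphi_1b,\dots,\varphi_mb)$.
\item The adjunction $L_b\dashv R_b$ restricts to an adjunction between $\Y'$ and $\Y$.
\end{enumerate}
\end{lem}
\begin{proof}
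The formula $(x,y)\mapsto\varphi x+y$ defines a natural map
\[ L_b(B'\times B_{w-\varphi b})=B_b\times B_{w-\varphi b}\longrightarrow B_w. \]
We check that the adjoints of these maps form an equivalence. It suffices to do so for $(b,w)=0$, on the fiber over the base point of $B'$. That fiber of $R_0B^m$ is $\Map(BC,K(\lZ^m,2))$. Its components are indexed by $H^2(BC;\lZ^m)=(\lZ/p)^m$. Since $H^1(BC;\lZ)=0$, evaluation at a point identifies each component with $K(\lZ^m,2)$. This proves~\ref{it:shear}.

For the second statement we may take $b=0$. Both functors preserve disjoint unions. Any map $BA\to B'$ comes from a homomorphism $A\to\lT/C$, and then
\[ L_0BA=B\tilde A,\qquad\text{where }\tilde A=A\times_{\lT/C}\lT. \]
This lies in $\Y$. For $R_0$, write $A$ as the kernel of a surjection of tori $T_1\to T_2$. Since $R_0$ preserves limits, \ref{it:shear} shows that $R_0BA$ is a finite disjoint union of fibers of maps $B'\times BT_1\to BT_2$ extending the given map on $BT_1$. Each such map comes from a surjection of tori, so its fiber lies in $\Y$.
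\end{proof}

The algebra in the next proof is of the kind used to show that $H\Fp$ has trivial Spanier--Whitehead dual~\cite{Lin}.

\begin{lem}\label{lem:vanish}
For any $Z\in\Y'$, we have $\lim_{b\in B^2C}N(L_bZ)=0$.
\end{lem}
\begin{proof}
We may assume $Z=BA$. The family $L_bZ$ is then the space $B\tilde A$, with $BC=\Omega B^2C$ acting by translation through the inclusion $C\subset\tilde A$.

The limit is $p$-complete, so it suffices to show that it vanishes mod $p$. Now $\lS/p\otimes\lS[L_bZ]$ is the limit over $k$ of $\tau_{\le k}(\lS/p)\otimes\lS[L_bZ]$, and each $\tau_{\le k}(\lS/p)$ is a finite extension of shifts of $H\Fp$. So it suffices to show that $\lim_bH\Fp\otimes\lS[L_bZ]=0$.

This limit is the derived hom from $\Fp$ to $C_*(B\tilde A;\Fp)$ over $C_*(BC;\Fp)$. By the conditionally convergent universal coefficient spectral sequence, we are reduced to proving that
\[ \Ext^*_R(\Fp,M)=0,\qquad\text{where }R=H_*(BC;\Fp),\quad M=H_*(B\tilde A;\Fp). \]

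Let $\Gamma\subset R$ be the even part. It maps isomorphically to the divided power algebra $H_*(B\lT;\Fp)$, and $R=\Gamma[x]/(x^2)$ with $|x|=1$.

We claim that $M$ is free over $\Gamma$. There is a splitting $\tilde A=A_1\times A_2$ with $C\subset A_1$, where $A_1$ is a circle or a cyclic $p$-group. To see this, decompose the character group of $\tilde A$ into cyclic groups of infinite or prime-power order. Among the generators that are nontrivial on $C$, choose one of least order, and subtract multiples of it from the others to make them trivial on $C$. Now $H_*(BA_1;\Fp)$ is free over $\Gamma$ of rank one or two, and the claim follows from the K\"unneth theorem.

The algebra $\Gamma$ is the union of the subalgebras
\[ \Gamma_k=\Fp[\gamma_0,\dots,\gamma_{k-1}]/(\gamma_0^p,\dots,\gamma_{k-1}^p),\qquad|\gamma_i|=2p^i, \]
and it is free over each of them. The algebra $\Gamma_k$ is self-injective, with socle in degree $2p^k-2$. Since $M$ is free over $\Gamma_k$ on generators of nonnegative degree, $\mathrm{R}\!\Hom_{\Gamma_k}(\Fp,M)$ is just the socle of $M$, and lies in internal degrees at least $2p^k-2$. As $\Fp$ is the colimit of the modules $\Gamma\otimes_{\Gamma_k}\Fp$, we get
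\[ \mathrm{R}\!\Hom_\Gamma(\Fp,M)=\mathrm{R}\!\lim_k\mathrm{R}\!\Hom_{\Gamma_k}(\Fp,M)=0. \]
Thus $\Ext^*_R(R\otimes_\Gamma\Fp,M)=0$. Finally, the $R$-module $\Fp$ has a resolution by shifts of $R\otimes_\Gamma\Fp=\Fp[x]/(x^2)$, so $\Ext_R^*(\Fp,M)=0$.
\end{proof}

\begin{lem}\label{lem:orth}
For any functor $F\colon\Y'\to\Sp$, we have
\[ \lim_{b\in B^2C}\map(F\circ R_b,N)=0. \]
\end{lem}
\begin{proof}
Since $L_b\dashv R_b$, precomposition with $R_b$ is left adjoint to precomposition with $L_b$, naturally in $b$. So the limit is the spectrum of maps from $F$ to $\lim_bN\circ L_b$, which vanishes by Lemma~\ref{lem:vanish}.
\end{proof}

\section{The Segal conjecture and the proof of uniqueness}\label{sec:segal}

We need two published results. A \textbf{$p$-adic equivalence} is a map that becomes an equivalence mod $p$; such maps are preserved by all limits and colimits. The first result is a case of the generalized Segal conjecture of May, Snaith and Zelewski.

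\begin{thm}[\cite{MSZ}]\label{thm:msz}
For $Y\in\Y$, give $\lS[Y]$ the trivial $C$-action. Then the composite
\[ \lS[\Map(BC,Y)]\longrightarrow\lS[Y]^{hC}\longrightarrow\lS[Y]^{tC} \]
is a $p$-adic equivalence.
\end{thm}

The theorem of~\cite{MSZ} is phrased in terms of the equivariant classifying space $B_CA$ of a compact Lie group $A$. It implies that the map from the genuine $C$-fixed points of $\Sigma^\infty_+B_CA$ to its homotopy fixed points is a $p$-adic equivalence. Dividing both sides by the homotopy orbits, this says that $\lS[(B_CA)^C]\to\lS[BA]^{tC}$ is a $p$-adic equivalence. For abelian $A$ we have $(B_CA)^C\simeq\Map(BC,BA)$ by~\cite{LMS}, which gives the form stated above.

The second result is a consequence of the Tate orbit lemma.

\begin{thm}[{\cite[Lemma II.4.2]{NS}}]\label{thm:ns}
If $E$ is a bounded below spectrum with a $\lT$-action, the canonical map $E^{t\lT}\to(E^{tC})^{h(\lT/C)}$ is a $p$-adic equivalence.
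\end{thm}

For a space $Z$ over $B'$, with fibers $Z_y$, put
\[ \Theta(Z)=\lim_{y\in B'}\lS[Z_y]. \]
Consider the canonical maps $\lS[\Map(q_b^{-1}(y),Y)]\to\lS[Y]^{q_b^{-1}(y)}$. Taking the limit over $y$ gives a map
\[ \theta_b\colon\Theta(R_bY)\longrightarrow\lS[Y]^{B_b}, \]
natural in $Y$ and in $b\in B^2C$.

\begin{lem}\label{lem:split}
For $Y\in\Y$ and $b\in B^2C$, the map
\[ (\nu_b,\theta_b)\colon\big(X_b\otimes\lS[Y]\big)\oplus\Theta(R_bY)\longrightarrow\lS[Y]^{B_b} \]
is a $p$-adic equivalence.
\end{lem}
\begin{proof}
We may take $b=0$. The cofiber of $\nu_0$ is $\lS[Y]^{t\lT}$. By Theorem~\ref{thm:ns}, it is enough to show that the composite
\[ \Theta(R_0Y)\longrightarrow\lS[Y]^{h\lT}\longrightarrow\big(\lS[Y]^{tC}\big)^{h(\lT/C)} \]
is a $p$-adic equivalence. This composite is obtained by taking homotopy $\lT/C$-fixed points of the map in Theorem~\ref{thm:msz}.
\end{proof}

\begin{restated}\
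\begin{enumerate}
\item For each $n\geq0$, restriction along $t^{\otimes n}$ is an equivalence
\[ \lim_{b\in(B^2\lT)^n}\map\big(N^{X_{b_1}\otimes\cdots\otimes X_{b_n}},N\big)\longrightarrow\map(N,N). \]
\item The composite of $q^*\colon N^{\Sigma\lS[B']}\to N^X$ with any invariant integral is null.
\end{enumerate}
\end{restated}
\begin{proof}
Since $N$ takes $p$-complete values, $\map(-,N)$ inverts pointwise $p$-adic equivalences. We use this freely in what follows.

For $b\in B^2\lT$ and $F\in\F$, put $S_bF=\lS[B_b]\otimes F$ and $T_bF=F^{X_b}$. The desuspension of $\nu_b$ is a natural transformation $S_b\to T_b$. For $0\le j\le n$, define a family of objects of $\F$ indexed by $(B^2\lT)^n$ by
\[ F_j(b_1,\dots,b_n)=T_{b_1}\cdots T_{b_j}\,S_{b_{j+1}}\cdots S_{b_n}N. \]
Applying $\nu$ in one variable at a time gives maps of families $F_0\to F_1\to\cdots\to F_n$.

The family $F_0$ is the left Kan extension of $N$ from the base point of $(B^2\lT)^n$. Hence $\lim\map(F_0,N)=\map(N,N)$. Moreover, the composite $N\to F_0(0)\to F_n(0)$ is induced by $t^{\otimes n}$. So the map in~\ref{it:haar1} is the one induced by $F_0\to F_n$. It therefore suffices to show, for each $j\ge1$, that the cofiber $Q$ of $F_{j-1}\to F_j$ satisfies
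\[ \lim_{(B^2\lT)^n}\map(Q,N)=0. \]

Multiplying the $j$th coordinate by $p$ gives a map $(B^2\lT)^n\to B^2\lT$. Its base is connected, so it is enough to show that the limit vanishes over its fiber
\[ (B^2\lT)^{j-1}\times B^2C\times(B^2\lT)^{n-j}. \]
Write $(v,b,w)$ for a point of this fiber, and put $U_v=X_{v_1}\otimes\cdots\otimes X_{v_{j-1}}$. Apply Lemma~\ref{lem:split} to $Y\times B_w$, and then use Lemma~\ref{lem:adj}\ref{it:shear} and the fact that $R_b$ preserves products. Up to $p$-adic equivalence, and naturally in all variables, we obtain
\begin{align*}
Q(v,b,w)(Y)&\simeq\Sigma^{-1}\Theta\big(R_b(Y\times B_w)\big)^{U_v}\\
&\simeq\bigoplus_\varphi\Sigma^{-1}\Theta\big(R_bY\times B_{w-\varphi b}\big)^{U_v}.
\end{align*}

The sum is finite, so we may treat each $\varphi$ separately. Make the change of variables $w'=w-\varphi b$, which is an automorphism of the indexing space. For fixed $(v,w')$, the summand is then the family $F\circ R_b$, where
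\[ F(Z)=\Sigma^{-1}\Theta(Z\times B_{w'})^{U_v} \]
does not depend on $b$. By Lemma~\ref{lem:orth}, the limit of $\map(F\circ R_b,N)$ over $b$ vanishes. Hence so does the limit over $(v,b,w')$. This proves~\ref{it:haar1}.

For~\ref{it:haar2}, the inclusion of constant maps $B'\times Y\to R_0Y$ factors $q^*$ as
\[ \lS[Y]^{B'}=\Theta(B'\times Y)\longrightarrow\Theta(R_0Y)\xrightarrow{\ \theta_0\ }\lS[Y]^B, \]
naturally in $Y$. The composite of $\Sigma^{-1}\theta_0$ with an invariant integral extends to a family of maps $\Sigma^{-1}\Theta\circ R_b\to N$ indexed by $b\in B^2C$. It is therefore null, by Lemma~\ref{lem:orth}.
\end{proof}

\end{document}
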